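\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\sh}{\mathrm{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{\textbf{Absence of embedded eigenvalues for Lam\'e operators with large complex potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
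\noindent
We prove that the Lam\'e operator of elasticity $-\Delta^\ast+V$ in $\R^d$, $d\ge2$, has no positive eigenvalues if the complex matrix potential $V$ belongs to $L^r$ with $d/2\le r\le (d+1)/2$, $r>1$. No smallness is assumed, and the exponent $(d+1)/2$ is optimal. This is the counterpart for elasticity of the Koch--Tataru theorem, and it holds although the uniform $L^p$ Carleman estimates for the Laplacian are false for $\Delta^\ast$. We deduce it from a Rellich--Kato theorem for rough inhomogeneous isotropic media in exterior domains. For hermitian $V$ we also prove that the positive spectrum is purely absolutely continuous and that the wave operators are complete.
\end{abstract}

\section{Introduction}

The subject of this paper is the point spectrum embedded in the continuum for the perturbed Lam\'e operator $-\Delta^\ast+V$ in $L^2(\R^d)^d$, $d\ge 2$. Here
\[
-\Delta^\ast u:=-\mu_0\Delta u-(\lambda_0+\mu_0)\nabla\dv u,\qquad \mu_0>0,\quad \lambda_0+2\mu_0>0,
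\]
and $V\colon\R^d\to\C^{d\times d}$ need not be hermitian. The free spectrum is $[0,\infty)$, and a positive eigenvalue describes a vibration of finite energy which is never radiated away.

Following Frank's work on Schr\"odinger operators~\cite{Frank}, Cossetti~\cite{Co19} proved that the eigenvalues $z\notin[0,\infty)$ obey
\begin{equation}\label{eq:disk}
|z|^\gamma\le C\|V\|_{L^{\gamma+d/2}}^{\gamma+d/2},\qquad 0\le\gamma\le\tfrac12\quad(\gamma>0\text{ if }d=2).
\end{equation}
Cassano, Cossetti and Fanelli~\cite{CCF} showed that possible embedded eigenvalues satisfy the same bound. For $\gamma>0$ this confines them to a bounded interval, and for $\gamma=0$ it excludes them when $\|V\|_{L^{d/2}}$ is small. The other criteria for absence of eigenvalues in~\cite{Co17,CCF} also require global smallness. For the elasticity system with variable coefficients, positive eigenvalues were studied by Sini~\cite{Sini}.

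Much more is known for $-\Delta+V$. There are no positive eigenvalues, regardless of the size of $V$, if $V=o(|x|^{-1})$ (Kato~\cite{Kato}), if $V\in L^{d/2}$, $d\ge3$ (Ionescu and Jerison~\cite{IJ}), or if $V\in L^{(d+1)/2}$ (Koch and Tataru~\cite{KT06}); see~\cite{CM} for Helmholtz systems. The last two results are recalled in~\cite[Remark~1.1]{CCF} to explain the range of $\gamma$ in~\eqref{eq:disk}. They rest on $L^p$ Carleman estimates, and here elasticity presents a real obstruction. Kwon, Lee and Seo~\cite{KLS} proved that, unless $\lambda_0+\mu_0=0$, the inequality
\begin{equation}\label{eq:false}
\|e^{k\cdot x}u\|_{L^s}\le C\|e^{k\cdot x}\Delta^\ast u\|_{L^r},\qquad k\in\R^d\setminus\{0\},
\end{equation}
is false for \emph{every} pair of exponents, in contrast with the case of the Laplacian~\cite{KRS}. To our knowledge it has remained open, for each $\gamma$ in~\eqref{eq:disk}, whether the positive eigenvalues allowed by that bound exist. We show that they do not.

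Throughout, $q:=(d+1)/2$. We set $q_0:=d/2$ if $d\ge3$, and fix any $q_0\in(1,3/2)$ if $d=2$. With $Q$ ranging over the unit lattice cubes, let $Y$ be the space with norm
\[
\|V\|_Y:=\Big(\sum_Q\|V\|_{L^{q_0}(Q)}^{q}\Big)^{1/q}.
\]
It contains $L^r(\R^d)$ for $q_0\le r\le q$, and so covers all the potentials in~\eqref{eq:disk}. For $V\in Y$ the operator $-\Delta^\ast+V$ is defined as an m-sectorial form sum.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $V\in Y$ be complex matrix-valued; for instance, $V\in L^{\gamma+d/2}(\R^d;\C^{d\times d})$ with $\gamma$ as in~\eqref{eq:disk}. Then $-\Delta^\ast+V$ has no positive eigenvalues, and $(0,\infty)\subset\sigma_{\textup c}(-\Delta^\ast+V)$.
\end{theorem}

This follows from a result which also allows for obstacles, variable moduli and potentials of Coulomb size. Consider
\[
Lu:=\dv\big(\mu(\nabla u+\nabla u^t)\big)+\nabla(\lambda\dv u)
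\]
in a connected open set $\Omega\subset\R^d$ with bounded (possibly empty) complement. We assume that $\lambda,\mu$ are real, that $\lambda\in L^\infty_{\rm loc}(\Omega)$, that $\mu$ is locally Lipschitz, and that $\min\{\mu,\lambda+2\mu\}$ has a positive lower bound on each compact subset of $\Omega$. We write $A_R:=\{R\le|x|\le2R\}$.

\begin{theorem}\label{thm:general}
For each $z>0$ there is $\delta=\delta(d,q_0,\lambda_0,\mu_0,z)>0$ with the following property. Let $V=V_1+V_2$ be complex matrix-valued, with $V_1\in L^{q_0}_{\rm loc}(\Omega)$ and $V_2\in L^\infty_{\rm loc}(\Omega)$. Put
\[
b:=|V_2|+|\lambda-\lambda_0|+|\mu-\mu_0|+|\nabla\mu|
\]
and assume that
\begin{equation}\label{eq:hyp}
\limsup_{R\to\infty}\big(\|\one_{A_R}V_1\|_Y+R\,\|b\|_{L^\infty(A_R)}\big)<\delta.
\end{equation}
If $u\in L^2(\Omega)^d\cap H^1_{\rm loc}(\Omega)^d$ solves $-Lu+Vu=zu$ in $\Omega$, then $u=0$.
\end{theorem}

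\begin{remark}
No boundary condition is imposed. A variable density $\rho$ is included by adding $z(1-\rho)$ to $V$. Thus Theorem~\ref{thm:general} excludes trapped modes in isotropic elastic media satisfying~\eqref{eq:hyp}, and it contains the elastic versions of the three scalar results quoted above.
\end{remark}

The decay assumptions on $V$ cannot be relaxed. We write $x=(x_1,x')$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $z>0$. For all large $n$ there is a real symmetric potential $V^{(n)}$, smooth and scalar if $d\ge3$, such that $z$ is an eigenvalue of $-\Delta^\ast+V^{(n)}$ and
\[
|V^{(n)}(x)|\le C(n+|x_1|+|x'|^2)^{-1},
\]
with $C$ independent of $n$. In particular $\|V^{(n)}\|_{L^r}\to0$ for every $r>(d+1)/2$.
\end{theorem}

\begin{remark}
For these potentials both $\|V^{(n)}\|_{L^q(A_R)}$ and $R\|V^{(n)}\|_{L^\infty(A_R)}$ stay bounded as $R\to\infty$. Hence smallness cannot be replaced by finiteness for either term of~\eqref{eq:hyp}.
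\end{remark}

In the self-adjoint case we obtain stability of the whole positive spectrum, in every dimension and without smallness. The corresponding result for the Laplacian combines~\cite{KT06} with the work of Ionescu and Schlag~\cite{IS}.

\begin{theorem}\label{thm:ac}
Let $V\in Y$ be hermitian, $H:=-\Delta^\ast+V$ and $p:=2(d+1)/(d+3)$. For every compact interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:LAP}
\sup_{z\in I,\ 0<|\varepsilon|\le1}\|(H-z-i\varepsilon)^{-1}\|_{L^p\to L^{p'}}<\infty.
\end{equation}
The spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous. The wave operators exist and give a unitary equivalence between $-\Delta^\ast$ and the part of $H$ in $(0,\infty)$.
\end{theorem}

\begin{remark}
We make no claim about the threshold $z=0$, nor about the full Morrey--Campanato and Kerman--Sawyer classes also treated in~\cite{CCF}.
\end{remark}

Let us describe the proof of Theorem~\ref{thm:general}. Let $\kappa_\pp^2:=z/(\lambda_0+2\mu_0)$ and $\kappa_\sh^2:=z/\mu_0$. The inverse of the symbol of $\Delta^\ast+z$ contains a multiple of
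\[
\frac{\zeta\otimes\zeta}{(\kappa_\pp^2-\zeta\cdot\zeta)(\kappa_\sh^2-\zeta\cdot\zeta)}.
\]
For weights $e^\phi$ with bounded $\nabla\phi$ the two poles are separated, and the scalar estimate of~\cite{KT06} can be applied to pressure and shear waves separately. This gives exponential decay of $u$. For steep weights the poles merge after rescaling, and the resulting double pole is the reason why~\eqref{eq:false} fails.

Our substitute is inequality~\eqref{eq:key} below. On its right-hand side the gradient of the weight may vary in an arbitrary small ellipsoid $S$, and the constant is $|S|^{-1/q}$, whatever the shape of $S$. Its source is an elementary volume bound, \eqref{eq:sublevel}, which is strong enough to pay for both poles. A lemma of Wolff then provides many weights, concentrating on disjoint convex sets, which compensate exactly for this loss.

The idea of combining that lemma with Carleman inequalities whose loss is a volume is Wolff's~\cite{Wolff}, who used it for gradient perturbations of the Laplacian. Gluing local estimates by means of an $L^2$ Carleman inequality is a method of Koch and Tataru~\cite{KT01,KT06}. Passing to the divergence and the curl is customary in unique continuation for elasticity; see~\cite{LNUW} and its references for Lipschitz $\mu$, bounded $\lambda$ and bounded density.

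Section~\ref{sec:prelim} contains the quoted results and two lemmas on constant coefficient operators. The Carleman estimates are proved in Section~\ref{sec:carleman}, Theorems~\ref{thm:main}--\ref{thm:sharp} in Section~\ref{sec:proofs}, and Theorem~\ref{thm:ac} in Section~\ref{sec:ac}.

\subsection*{Notations}
\begin{itemize}
\item We set $\frac1p:=\frac12+\frac1{2q}$ and $\frac1{p_0}:=\frac12+\frac1{2q_0}$. The space $\ell^rL^s$ has norm $(\sum_Q\|f\|_{L^s(Q)}^r)^{1/r}$, and
\[
X:=\ell^pL^{p_0},\qquad X':=\ell^{p'}L^{p_0'},\qquad Y=\ell^qL^{q_0}.
\]
By H\"older's inequality $\|Vu\|_X\le\|V\|_Y\|u\|_{X'}$. Since $H^1(Q)\subset L^{p_0'}(Q)$, we have $H^1\subset X'\subset L^{p'}$ and $L^p\subset X\subset H^{-1}$.
\item A norm without subscript is that of $L^2(\R^d)$. We use the same symbols for spaces of scalar and of vector-valued functions.
\item $Ju:=(u,\nabla u)$. For $g=(g_0,\dots,g_d)$ we set $Dg:=g_0+\sum_{j\ge1}\partial_jg_j$.
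\item Ellipsoids are solid and centered at the origin. For an ellipsoid $S$ we put $|\xi|_S:=\sup_{\eta\in S}\eta\cdot\xi$ and $S^\circ:=\{|\xi|_S\le1\}$, so that $|S||S^\circ|$ depends only on $d$. We also put $N_S:=|S|^{-1/(d+1)}$.
\item For $f$ supported in $\{|x|\ge1\}$ and a function space $Z$, $\|f\|_{l^2Z}^2:=\sum_{j\ge0}\|\one_{A_{2^j}}f\|_Z^2$.
\item $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, and the index $\bullet$ ranges over $\{\pp,\sh\}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We begin with three known results. The first is~\cite[Proposition~4]{KT06}, with long range potential equal to $\kappa^2$ and $\tau_1=1/2$. We have dropped the gain of fractional derivatives and used the lower bound $\rho\gtrsim|x|^{-1/2}$ for the function $\rho$ appearing there.

\begin{lemma}[Koch--Tataru]\label{lem:KT}
Let $\kappa>0$. There are $C,\sigma_0,\varepsilon_0>0$ such that the following holds for $\sigma\ge\sigma_0$ and $0<\varepsilon\le\varepsilon_0$. Let $\omega(x)=e^{h(\log|x|)}$, where
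\[
h'(t)=\frac12+\Big(\sigma e^{t/2}-\frac12\Big)\frac{\sigma^2}{\sigma^2+\varepsilon e^t}.
\]
If $w\in C_c^\infty(\{|x|>1\})$ and $(\Delta+\kappa^2)w=f+g$, with $f,g$ supported in $\{|x|>1\}$, then
\[
\|\omega w\|_{l^2L^{p'}}+\||x|^{-1/2}\omega w\|\le C\big(\|\omega f\|_{l^2L^p}+\||x|^{1/2}\omega g\|\big).
\]
\end{lemma}

The second is~\cite[Lemma~1]{Wolff}; see also~\cite[Lemma~2.1]{CET}. Here $(1+T)E$ is the dilate of $E$ about its barycenter.

\begin{lemma}[Wolff]\label{lem:Wolff}
Let $\nu\ne0$ be a finite positive measure with compact support in $\R^d$, and let $\mathcal B$ be a closed ball. There are points $\theta_i\in\mathcal B$ and pairwise disjoint bounded convex sets $E_i$ such that $\sum_i|E_i|^{-1}\ge C_d^{-1}|\mathcal B|$ and the measures $d\nu_i=e^{\theta_i\cdot x}d\nu$ satisfy
\[
\nu_i\big(\R^d\setminus(1+T)E_i\big)\le\tfrac12e^{-T/C_d}\,\nu_i(\R^d),\qquad T\ge0.
\]
The constant $C_d$ depends only on $d$.
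\end{lemma}

The third is contained in~\cite[Theorems~1.1 and~1.2]{IS} and is needed only for Theorem~\ref{thm:ac}. Let $B^\ast$ be the space with norm $\sup_{R\ge1}R^{-1/2}\|w\|_{L^2(|x|\le R)}$, and let $B_0^\ast$ be the subspace where $R^{-1/2}\|w\|_{L^2(A_R)}\to0$.

\begin{lemma}[Ionescu--Schlag]\label{lem:IS}
\textup{(i)} The operators $(-\Delta-\zeta)^{-1}\colon L^p\to L^{p'}\cap B^\ast$ are uniformly bounded for non-real $\zeta$ in any compact subset of $\{\Re\zeta>0\}$.

\textup{(ii)} Let $\kappa>0$ and $\omega_t(x):=(1+|x|^2)/(1+t|x|^2)$. If $w$ and all its derivatives lie in $L^{p'}\cap B_0^\ast$, then $\|\omega_tw\|_{L^{p'}}\le C\|\omega_t(\Delta+\kappa^2)w\|_{L^p}$, with $C$ independent of $w$ and of $t\in(0,1]$.
\end{lemma}

The Helmholtz projections are unbounded in exponentially weighted spaces. We replace them by a splitting with compactly supported kernels. Let $T_\pp:=\nabla\dv$ and $T_\sh:=\Delta-\nabla\dv$.

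\begin{lemma}\label{lem:split}
Let $z>0$. There are a matrix distribution $\Gamma$ and smooth matrix functions $\psi_\bullet,\vartheta_\bullet$, all supported in the unit ball, such that convolution with $\Gamma$ maps $H^{-1}$ to $H^1$ and, whenever $(\Delta^\ast+z)u=F$ in $\R^d$,
\[
u=\Gamma\ast F+\psi_\pp\ast u+\psi_\sh\ast u,\qquad(\Delta+\kappa_\bullet^2)(\psi_\bullet\ast u)=\vartheta_\bullet\ast F.
\]
\end{lemma}
\begin{proof}
Cutting off a fundamental solution of the elliptic system $\Delta^\ast+z$, we find $\Gamma_0$ and a smooth $\psi$, supported in the unit ball, with $u=\Gamma_0\ast F+\psi\ast u$ for all $u$. By ellipticity $|\widehat\Gamma_0|\lesssim\langle\xi\rangle^{-2}$. We have $\Delta^\ast=z\sum_\bullet\kappa_\bullet^{-2}T_\bullet$, $T_\pp T_\sh=T_\sh T_\pp=0$ and $T_\bullet^2=\Delta T_\bullet$. Therefore
\[
u=z^{-1}F-\sum_\bullet\kappa_\bullet^{-2}T_\bullet u,\qquad(\Delta+\kappa_\bullet^2)\kappa_\bullet^{-2}T_\bullet u=z^{-1}T_\bullet F.
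\]
Take $\Gamma:=\Gamma_0+z^{-1}\psi$, $\psi_\bullet\ast u:=-\kappa_\bullet^{-2}\psi\ast T_\bullet u$ and $\vartheta_\bullet\ast F:=-z^{-1}\psi\ast T_\bullet F$.
\end{proof}

We now turn to the symbol of the conjugated Helmholtz operator. Given $a\in\R^d$, $\kappa\ge0$ and an ellipsoid $S$, define for $\zeta\in\C^d$ and $\xi\in\R^d$
\[
P(\zeta):=\kappa^2-(\zeta+ia)\cdot(\zeta+ia),\qquad\widetilde P(\xi):=|P(\xi)|+|\xi|_S+|a|_S,
\]
and, for a function $F$ on $\C^d$,
\[
\mathcal M_SF(\xi):=\Big(|S|^{-2}\iint_{S\times S}|F(\xi+\theta+i\eta)|^2\,d\theta\,d\eta\Big)^{1/2}.
\]

\begin{lemma}\label{lem:symbol}
Let $M^{-1}\le|a|\le M$ and $\kappa\le M$, and let $S$ lie in the unit ball. The following hold with constants depending only on $d,q_0,M$.

\textup{(i)} For every entire function $F$ one has $|F|\lesssim\mathcal M_SF$ and $\widetilde P\,|F|\lesssim\mathcal M_S(PF)$ on $\R^d$.

\textup{(ii)} $\|\langle\xi\rangle\widetilde P^{-1}\widehat f\,\|\lesssim N_S\|f\|_X$ and $\|w\|_{X'}\lesssim N_S\|\langle\xi\rangle^{-1}\widetilde P\,\widehat w\|$.
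\end{lemma}
\begin{proof}
(i) This is a form of the Malgrange--H\"ormander division inequality (\emph{cf.}~\cite[Sec.~7.3]{Hor}). Let $\Pi$ be a polynomial on $\C^d$ of degree at most two whose coefficient vector has length one. It has no zero on some circle $\{e^{it}w_0:t\in\R\}$ with $|w_0|\le1/2$. By compactness of the set of such polynomials, $w_0$ can be chosen so that $|\Pi|\ge c_d>0$ on the circle. Apply the mean value property to an entire function $G$ on this circle, and then to $\Pi G$ on balls of radius $1/2$. We obtain
\[
(|\Pi(0)|+|\nabla\Pi(0)|)\,|G(0)|\lesssim\|\Pi G\|_{L^2(\{w\in\C^d:\,|w|<1\})},
\]
and by homogeneity the normalization of $\Pi$ can be dropped. Let $S$ be the image of the unit ball under a real matrix $T$. Take $G(w)=F(\xi+Tw)$, and either $\Pi=1$ or $\Pi(w)=P(\xi+Tw)$. In the latter case $|\nabla\Pi(0)|^2=4|T^t(\xi+ia)|^2=4(|\xi|_S^2+|a|_S^2)$, and (i) follows.

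(ii) We claim that the sets $Z_t:=\{\xi\in\R^d:\widetilde P(\xi)\le t\}$ satisfy
\begin{equation}\label{eq:sublevel}
|Z_t|\lesssim t^{d+2}|S|^{-1},\qquad0<t\le1.
\end{equation}
Since $Z_t\subset tS^\circ$, we may assume that $t$ is small. We may also assume that $Z_t\neq\varnothing$ and, after a rotation, that $a=|a|e_1$. Then $|e_1|_S\lesssim t$. For $\xi=(\xi_1,\xi')\in Z_t$, the imaginary and real parts of $P$ give
\[
|\xi_1|\lesssim t,\qquad\big||\xi'|-(\kappa^2+|a|^2)^{1/2}\big|\lesssim t.
\]
Moreover $|(0,\xi')|_S\le|\xi|_S+|\xi_1||e_1|_S\lesssim t$. Hence $\xi'/|\xi'|$ belongs to
$\Xi:=\{\omega\in\mathbb S^{d-2}:|(0,\omega)|_S\le Ct\}$, and $|Z_t|\lesssim t^2\mathcal H^{d-2}(\Xi)$. On the other hand, the set $\{(s,r\omega):0<s,r<1,\ \omega\in\Xi\}$ has volume $\mathcal H^{d-2}(\Xi)/(d-1)$ and lies in $C'tS^\circ$. Thus $\mathcal H^{d-2}(\Xi)\lesssim t^d|S|^{-1}$, which proves~\eqref{eq:sublevel}.

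The set $Z:=\{\xi\in\R^d:|P(\xi)|\le1\}$ is bounded. Summing~\eqref{eq:sublevel} over dyadic $t$ gives
\[
\|\widetilde P^{-1}\|_{L^{d+1}(Z)}\lesssim N_S.
\]
Let $\varphi$ be a Schwartz function with $\widehat\varphi=1$ on $Z$. By the Hausdorff--Young inequality, $\|\widehat f\|_{L^{p'}(Z)}\lesssim\|\varphi\ast f\|_{L^p}\lesssim\|f\|_X$. Since $\frac12=\frac1{p'}+\frac1{d+1}$, this bounds the contribution of $Z$ to the first inequality. Outside $Z$ we have $\widetilde P\gtrsim\langle\xi\rangle^2$, and we use $X\subset H^{-1}$ and $N_S\gtrsim1$. The second inequality is dual to the first.
\end{proof}

\section{Carleman estimates}\label{sec:carleman}

In this section $(\Phi,\kappa_0)$ is one of the two pairs
\begin{equation}\label{eq:pairs}
\Phi(r)=2\sqrt r,\quad\kappa_0>0\text{ arbitrary};\qquad\qquad\Phi(r)=1/r,\quad\kappa_0=2^{-21}.
\end{equation}
In both cases, for $2^{-4}\le r\le2^{10}$ and $0\le\kappa\le\kappa_0$,
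\begin{equation}\label{eq:pc}
\Phi'\ne0,\qquad\Phi'^2\Phi''+(\Phi'^2+\kappa^2)\Phi'/r>0.
\end{equation}
Let $\ell$ be a large parameter, $m:=\ell^2$, and
\[
\phi_k(x):=m\Phi(|x|/m)+k\cdot x,\qquad\K:=\{\tfrac m8\le|x|\le512m\},\qquad\K':=\{\tfrac m{10}\le|x|\le1000m\}.
\]
Unless stated otherwise, constants depend only on $d,q_0,\Phi,\kappa_0$. We start with an estimate of classical type.

\begin{lemma}\label{lem:L2}
There is $c\in(0,2^{-14}]$ such that the following holds for large $\ell$, $|k|\le c$ and $0\le\kappa\le\kappa_0$. One has $|\nabla\phi_k|\simeq1$ on $\K'$, and if $w,g\in L^2$ are supported in $\K'$ and $(\Delta+\kappa^2)w=Dg$, then
\[
\|e^{\phi_k}Jw\|\lesssim\ell\,\|e^{\phi_k}g\|.
\]
\end{lemma}
\begin{proof}
Write $\phi=\phi_k$ and $r=|x|/m$. On $\{2^{-4}\le r\le2^{10}\}$ we have $|\nabla\phi|\simeq1$ for small $c$, and $|\partial^\alpha\phi|\lesssim m^{1-|\alpha|}$ for $1\le|\alpha|\le4$. Suppose first that $w\in H^2$ is supported in this annulus. Put
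\[
y=e^\phi w,\qquad\mathsf A=\Delta+|\nabla\phi|^2+\kappa^2,\qquad\mathsf B=-2\nabla\phi\cdot\nabla-\Delta\phi.
\]
The usual commutator identity reads
\[
\|e^\phi(\Delta+\kappa^2)w\|^2=\|\mathsf Ay\|^2+\|\mathsf By\|^2+\int4\phi''(\nabla y,\nabla\bar y)+\big(4\phi''(\nabla\phi,\nabla\phi)-\Delta^2\phi\big)|y|^2.
\]
With $\beta:=\Phi'(r)/(mr)$ and $\hat x:=x/|x|$ we have
\begin{gather*}
\phi''(\nabla y,\nabla\bar y)=\beta|\nabla y|^2+O(m^{-1})|\hat x\cdot\nabla y|^2,\qquad|\hat x\cdot\nabla y|\lesssim|\mathsf By|+c|\nabla y|+m^{-1}|y|,\\
\int\beta|\nabla y|^2=\int\big(\beta(|\nabla\phi|^2+\kappa^2)+\tfrac12\Delta\beta\big)|y|^2-\Re\int\beta\,\bar y\,\mathsf Ay,
\end{gather*}
and $\|\nabla y\|^2\lesssim\|y\|^2+\|\mathsf Ay\|^2$. By~\eqref{eq:pc}, the right-hand side of the commutator identity is therefore at least
\[
(1-Cm^{-1/2})(\|\mathsf Ay\|^2+\|\mathsf By\|^2)+m^{-1}(C^{-1}-Cc-Cm^{-1/2})\|y\|^2.
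\]
For small $c$ and large $m$ this gives $\|e^\phi Jw\|\lesssim\ell\|e^\phi(\Delta+\kappa^2)w\|$.

In the general case, let $\Gamma_1$ be the fundamental solution of $\Delta$, smoothly cut off to the unit ball. Then $\Delta\Gamma_1=\delta_0-\psi$ with $\psi\in C_c^\infty$. The function $w_1:=\Gamma_1\ast Dg$ satisfies $\|e^\phi Jw_1\|\lesssim\|e^\phi g\|$, because $\phi$ varies by $O(1)$ over unit distances. Since $(\Delta+\kappa^2)(w-w_1)=\psi\ast Dg-\kappa^2w_1\in L^2$, the first case applies to $w-w_1$.
\end{proof}

We fix this $c$ from now on. Given $k$, a point $x_0$ and an ellipsoid $S$, we write
\[
\|f\|_{Z,S}:=\sup_{\eta\in S}\|e^{\phi_k+\eta\cdot(x-x_0)}f\|_Z,\qquad Z=X\text{ or }L^2.
\]

\begin{proposition}\label{prop:loss}
Let $\ell$ be large, $0\le\kappa\le\kappa_0$, $x_0\in\R^d$ and $k+S\subset\{|\eta|\le c\}$. Let $u,v,G,g\in L^2$ and $f\in X$ be supported in $\K$.

\textup{(i)} If $\Delta u=DG$, then $\|e^{\phi_k}u\|_{X'}\lesssim N_S\|G\|_{L^2,S}$.

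\textup{(ii)} If $(\Delta+\kappa^2)v=D(f+g)$, then, with $\mathfrak f:=N_S\|f\|_{X,S}$,
\[
\|e^{\phi_k}v\|\lesssim\ell\|e^{\phi_k}g\|+\mathfrak f+\mathfrak f^{1/2}\big(\|v\|_{L^2,S}+\ell\|g\|_{L^2,S}\big)^{1/2}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: localization.} Write $\phi=\phi_k$. Take a smooth partition of unity $\chi_j=\chi(x/\ell-j)$, $j\in\Z^d$, and cutoffs $\tilde\chi_j=\tilde\chi(x/\ell-j)$ which equal one near $\supp\chi_j$ and are supported in $B_j:=B(\ell j,2d\ell)$. We keep only those $j$ for which $\supp\chi_j$ meets $\K$; for these $B_j\subset\K'$. Let $\phi^j$ be the affine Taylor polynomial of $\phi$ at $\ell j$. Since $|\phi''|\lesssim\ell^{-2}$, we have $|\phi-\phi^j|\lesssim1$ on $B_j$.

Let $P_j,\widetilde P_j$ be the functions of Lemma~\ref{lem:symbol} with $a=\nabla\phi^j$, and put
\[
\F_jw(\zeta):=\int e^{-i\zeta\cdot(x-x_0)+\phi^j(x)}w(x)\,dx.
\]
Then $\F_j(\Delta+\kappa^2)w=P_j\F_jw$, and $\F_jw$ is entire if $w$ has compact support. We use the abbreviations
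\[
[w]_j:=\sum_{|\alpha|\le4}\ell^{|\alpha|}|\F_j(w\,\partial^\alpha\chi_j)|,\qquad\{w\}_j:=\mathcal M_S[w]_j,\qquad e_j:=\langle\xi\rangle\widetilde P_j^{-1}\{f\}_j.
\]
By Plancherel's and Fubini's theorems,
\begin{equation}\label{eq:sum2}
\sum_j\|[w]_j\|^2\lesssim\|e^\phi w\|^2,\qquad\sum_j\|\{w\}_j\|^2\lesssim\|w\|_{L^2,S}^2.
\end{equation}
Each unit cube meets $O(1)$ of the balls $B_j$, and $p\le2$. Hence $\sum_j\|\one_{B_j}h\|_X^2\lesssim\|h\|_X^2$ for all $h$. The norm of $X$ is invariant under modulations, so Lemma~\ref{lem:symbol}(ii) gives
\begin{equation}\label{eq:sumX}
\sum_j\|e_j\|^2\lesssim\frac{N_S^2}{|S|}\int_S\sum_j\|\one_{B_j}e^{\phi+\eta\cdot(x-x_0)}f\|_X^2\,d\eta\lesssim\mathfrak f^2.
\end{equation}

\emph{Step 2: division.} Let $v$ be as in (ii) and let $\chi'=\ell^{|\alpha|}\partial^\alpha\chi_j$ with $|\alpha|\le2$. Then
\begin{equation}\label{eq:comm}
P_j\F_j(\chi'v)=\F_j(\chi'Df)+\F_j(\chi'Dg)+\F_j\big(2\dv(v\nabla\chi')-v\Delta\chi'\big).
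\end{equation}
The three terms on the right are bounded by constant multiples of $\langle\zeta\rangle[f]_j$, $\langle\zeta\rangle[g]_j$ and $\ell^{-1}\langle\zeta\rangle[v]_j$. By Lemma~\ref{lem:symbol}(i), on $\R^d$,
\begin{equation}\label{eq:div}
|\F_j(\chi'v)|\lesssim\langle\xi\rangle\widetilde P_j^{-1}\big(\{f\}_j+\{g\}_j+\ell^{-1}\{v\}_j\big).
\end{equation}

\emph{Step 3: proof of \textup{(i)}.} Use~\eqref{eq:div} with $(u,0,G,0)$ in place of $(v,f,g,\kappa)$. Since $p'\ge2$, Lemma~\ref{lem:symbol}(ii) and~\eqref{eq:sum2} give
\[
\|e^\phi u\|_{X'}^2\lesssim\sum_j\|e^{\phi^j}\chi_ju\|_{X'}^2\lesssim N_S^2\big(\|G\|_{L^2,S}^2+\ell^{-2}\|u\|_{L^2,S}^2\big).
\]
By Lemma~\ref{lem:L2}, applied with $k+\eta$ for each $\eta\in S$, we have $\|u\|_{L^2,S}\lesssim\ell\|G\|_{L^2,S}$. This proves (i).

\emph{Step 4: proof of \textup{(ii)}.} On $\R^d$ define
\[
y_j:=\frac{|\F_j(\chi_jDf)|}{|P_j|+\ell^{-1}\langle\xi\rangle},\qquad n_j:=\{v\}_j+\ell\{g\}_j.
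\]
We estimate $y_j$ in two ways. Directly, $y_j\lesssim\ell[f]_j\lesssim\ell\{f\}_j$. Alternatively, solve~\eqref{eq:comm} with $\chi'=\chi_j$ for $\F_j(\chi_jDf)$ and use~\eqref{eq:div}:
\[
y_j\lesssim\ell[g]_j+\sum_{|\alpha|\le2}\ell^{|\alpha|}|\F_j(v\,\partial^\alpha\chi_j)|\lesssim\ell[g]_j+e_j+\ell^{-1}\langle\xi\rangle\widetilde P_j^{-1}n_j.
\]
Since $\min\{r,s+t\}\le s+\sqrt{rt}$ for $r,s,t\ge0$, the two bounds give $y_j\lesssim\ell[g]_j+e_j+(e_jn_j)^{1/2}$. By~\eqref{eq:sum2}, \eqref{eq:sumX} and the Cauchy--Schwarz inequality, $\mathfrak y:=(\sum_j\|y_j\|^2)^{1/2}$ is bounded by a multiple of the right-hand side of (ii).

It remains to prove $\|e^\phi v\|\lesssim\mathfrak y+\ell\|e^\phi g\|$. Define $v_j,r_j\in e^{-\phi^j}L^2$ by the following identities on $\R^d$:
\[
\F_jv_j=\one_{\{|P_j|\ge1/\ell\}}P_j^{-1}\F_j(\chi_jDf),\qquad\F_jr_j=\one_{\{|P_j|<1/\ell\}}\F_j(\chi_jDf).
\]
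The denominator of $y_j$ is $O(|P_j|)$ on the first set and $O(1/\ell)$ on the second. Therefore
\[
\|e^{\phi^j}v_j\|+\ell\|e^{\phi^j}r_j\|\lesssim\|y_j\|,\qquad(\Delta+\kappa^2)v_j=\chi_jDf-r_j.
\]
The function $v':=\sum_j\tilde\chi_jv_j$ satisfies
\[
(\Delta+\kappa^2)v'=Df+\sum_j\big(2\dv(v_j\nabla\tilde\chi_j)-v_j\Delta\tilde\chi_j-\tilde\chi_jr_j\big)=:Df+Dg',
\]
where $v',g'$ are supported in $\K'$ and $\|e^\phi v'\|+\ell\|e^\phi g'\|\lesssim\mathfrak y$. Lemma~\ref{lem:L2}, applied to the equation $(\Delta+\kappa^2)(v-v')=D(g-g')$, completes the proof.
\end{proof}

We now compose the two estimates and remove the loss.

\begin{proposition}\label{prop:system}
For each $M\ge1$ there is $\varepsilon>0$ such that the following holds for all large $\ell$. Let $u\in H^1$, $v,G,g\in L^2$ and $f\in X$ be vector-valued, with numbers of components depending only on $d$, and supported in $\K$. Suppose that, componentwise,
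\begin{equation}\label{eq:system}
\Delta u=DG,\qquad(\Delta+\kappa^2)v=D(f+g),
\end{equation}
where $\kappa\in[0,\kappa_0]$ may depend on the component. Suppose also that $|f|\le W|u|$ with $\|W\|_Y\le\varepsilon$, and that for all $|k|\le c$
\begin{equation}\label{eq:small}
\|e^{\phi_k}G\|\le M\|e^{\phi_k}v\|+\varepsilon\ell^{-1}\|e^{\phi_k}Ju\|,\qquad\|e^{\phi_k}g\|\le\varepsilon\ell^{-2}\|e^{\phi_k}Ju\|.
\end{equation}
Then $u=0$.
\end{proposition}
\begin{proof}
Constants may now depend on $M$. By Lemma~\ref{lem:L2}, $\|e^{\phi_k}Ju\|\lesssim\ell\|e^{\phi_k}G\|$. For small $\varepsilon$ we deduce from~\eqref{eq:small} that
\begin{equation}\label{eq:Gg}
\|e^{\phi_k}G\|\lesssim\|e^{\phi_k}v\|,\qquad\ell\|e^{\phi_k}g\|\lesssim\varepsilon\|e^{\phi_k}v\|,\qquad|k|\le c.
\end{equation}

\emph{Step 1.} We claim that for $|k|\le c/2$, every $x_0$ and every ellipsoid $S\subset\{|\eta|\le c/2\}$,
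\begin{equation}\label{eq:key}
\|e^{\phi_k}u\|_{X'}\lesssim|S|^{-1/q}\sup_{\eta\in S}\|e^{\phi_k+\eta\cdot(x-x_0)}f\|_X.
\end{equation}
Let $\mathfrak f=N_S\|f\|_{X,S}$ and $n(s):=\|v\|_{L^2,sS}$. The function $n$ is bounded on $(0,1]$ because $v$ has compact support. For $0<s<t\le1$ and $\eta\in sS$, apply Proposition~\ref{prop:loss}(ii) with $k+\eta$ and $(t-s)S$, sum over the components, and multiply by $e^{-\eta\cdot x_0}$. By~\eqref{eq:Gg} the first term on the right can be absorbed. Since $N_{(t-s)S}\le(t-s)^{-1}N_S$, we get
\[
n(s)\lesssim(t-s)^{-1}\big(\mathfrak f+\mathfrak f^{1/2}n(t)^{1/2}\big).
\]
If $\mathfrak f=0$, then $n(1/2)=0$. Otherwise the bounded sequence $a_i:=1+n(1-2^{-i})/\mathfrak f$ satisfies $a_i\le C2^ia_{i+1}^{1/2}$, whence $\log a_1\le\sum_{i\ge1}2^{1-i}\log(C2^i)\lesssim1$. In both cases $n(1/2)\lesssim\mathfrak f$. Proposition~\ref{prop:loss}(i) for $S/2$, together with~\eqref{eq:Gg}, now gives $\|e^{\phi_k}u\|_{X'}\lesssim N_S\mathfrak f$. This is~\eqref{eq:key}, because $N_S^2=|S|^{-1/q}$.

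\emph{Step 2.} By~\eqref{eq:key} it suffices to show that $f=0$. Suppose that $f\ne0$, and set
\[
d\nu:=\sum_Q\|e^{\phi_0}f\|_{L^{p_0}(Q)}^p\one_Q\,dx,\qquad\overline W:=\sum_Q\|W\|_{L^{q_0}(Q)}\one_Q.
\]
Apply Lemma~\ref{lem:Wolff} to $\nu$ and the ball $\{|\theta|\le pc/2\}$, and write $\theta_i=pk_i$. Let $x_i$ be the barycenter of $E_i$. By John's theorem there is an ellipsoid $\mathcal E_i\supset E_i-x_i$ with $|\mathcal E_i|\lesssim|E_i|$.

The density of $\nu_i$ is comparable to a constant on each unit cube. Hence a slab of width $w$ has $\nu_i$-measure $\lesssim w\,\nu_i(\R^d)$. Since $\nu_i(E_i)\ge\nu_i(\R^d)/2$, all the axes of $\mathcal E_i$ are $\gtrsim1$. We can therefore choose a constant $c_1>0$ with $pc_1\le1/(2C_d)$ such that $S_i:=c_1\mathcal E_i^\circ\subset\{|\eta|\le c/2\}$ for all $i$. Note that $|S_i|\gtrsim|E_i|^{-1}$.

For $\eta\in S_i$ and $x\in(1+T)E_i$ we have $\eta\cdot(x-x_i)\le c_1(1+T)$. The tail bound in Lemma~\ref{lem:Wolff} thus gives
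\[
\sup_{\eta\in S_i}\|e^{\phi_{k_i}+\eta\cdot(x-x_i)}f\|_X^p\lesssim\sup_{\eta\in S_i}\int e^{p\eta\cdot(x-x_i)}d\nu_i\lesssim\nu_i(\R^d)\le2\nu_i(E_i).
\]
Using $|f|\le W|u|$, H\"older's inequality on each cube and then on $E_i$, and finally~\eqref{eq:key}, we find
\[
\nu_i(E_i)^{1/p}\lesssim\|\overline W\|_{L^q(E_i)}\|e^{\phi_{k_i}}u\|_{X'}\lesssim\|\overline W\|_{L^q(E_i)}|E_i|^{1/q}\,\nu_i(E_i)^{1/p}.
\]
Hence $\int_{E_i}\overline W^q\gtrsim|E_i|^{-1}$. The sets $E_i$ are disjoint, so
\[
\varepsilon^q\ge\int\overline W^q\gtrsim\sum_i|E_i|^{-1}\gtrsim1.
\]
This is impossible for small $\varepsilon$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Until the end of the proof of Theorem~\ref{thm:general} we work under its hypotheses. Constants may depend on $d,q_0,\lambda_0,\mu_0,z$.

\subsection{Exponential decay}

\begin{proposition}\label{prop:decay}
If $\delta$ is small, then $e^{|x|}Ju\in L^2(\{|x|>R_0\})$ for some $R_0$.
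\end{proposition}
\begin{proof}
Moving $(L-\Delta^\ast)u$ to the right-hand side, we have for large $|x|$
\[
(\Delta^\ast+z)u=V_1u+Dg,\qquad|g|\lesssim b|Ju|\lesssim\delta|x|^{-1}|Ju|.
\]
For $w$ supported near infinity, $\int|V_1||w|^2\lesssim\delta\|w\|_{H^1}^2$. Testing the equation with $\chi^2\bar u$, for cutoffs $\chi$ with bounded gradient, therefore shows that $Ju$ is square integrable near infinity.

Let $R$ be large and $R'>8R$. Let $\chi$ be a cutoff which equals one on $\{2R\le|x|\le R'\}$, is supported in $\{R\le|x|\le2R'\}$, and satisfies $|\partial^\alpha\chi|\lesssim|x|^{-|\alpha|}$ for $|\alpha|\le2$. Then $u':=\chi u$ solves $(\Delta^\ast+z)u'=f+Dg'$, where
\begin{equation}\label{eq:cut}
f=V_1u',\qquad|g'|\lesssim\delta|x|^{-1}|Ju'|+|x|^{-1}\one_{A_R\cup A_{R'}}|Ju|.
\end{equation}
Let $\omega$ be the weight of Lemma~\ref{lem:KT} with $\sigma=10\sqrt R$, normalized by $h(\log R)=0$. We claim that, uniformly in $R,R'$ and $\varepsilon$,
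\begin{equation}\label{eq:KTLame}
\|\omega u'\|_{l^2X'}+\||x|^{-1/2}\omega Ju'\|\lesssim\|\omega f\|_{l^2X}+\||x|^{1/2}\omega g'\|.
\end{equation}
On $\{|x|\ge R/4\}$ we have $|\nabla\log\omega|\le\sigma|x|^{-1/2}\le20$. So all the weights in~\eqref{eq:KTLame} change by bounded factors over unit distances there. Split $u'$ by Lemma~\ref{lem:split}, and let $Q^\ast$ be the union of the unit cubes within distance $2$ of $Q$. First,
\[
\|\Gamma\ast(f+Dg')\|_{H^1(Q)}\lesssim\|f\|_{L^{p_0}(Q^\ast)}+\|g'\|_{L^2(Q^\ast)}.
\]
Since $p\le2\le p'$, square summation bounds the contribution of this term. Next, apply Lemma~\ref{lem:KT} to $\partial^\alpha\psi_\bullet\ast u'\in C_c^\infty$ for $|\alpha|\le1$. Its right-hand side is controlled by that of~\eqref{eq:KTLame}, because
\[
\|\partial^\alpha\vartheta_\bullet\ast f\|_{L^p(Q)}\lesssim\|f\|_{L^{p_0}(Q^\ast)},\qquad\|\partial^\alpha\vartheta_\bullet\ast Dg'\|_{L^2(Q)}\lesssim\|g'\|_{L^2(Q^\ast)}.
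\]
The inequality $\|w\|_{L^{p_0'}(Q)}\lesssim\|Jw\|_{L^{p'}(Q)}$ then gives~\eqref{eq:KTLame}.

Insert~\eqref{eq:cut} and $\|\omega f\|_{l^2X}\le\delta\|\omega u'\|_{l^2X'}$ into~\eqref{eq:KTLame}. All the norms are finite, so for small $\delta$ we obtain
\[
\||x|^{-1/2}\omega Ju\|_{L^2(A_{4R})}\lesssim\||x|^{-1/2}\omega Ju\|_{L^2(A_R\cup A_{R'})}.
\]
For fixed $\varepsilon$ we have $\omega=O(|x|^{1/2})$ at infinity, so the contribution of $A_{R'}$ vanishes as $R'\to\infty$. As $\varepsilon\to0$, $\omega$ converges locally uniformly to $\exp(2\sigma(\sqrt{|x|}-\sqrt R))$. Since $20(2-\sqrt2)>11$, it follows that
\[
\|Ju\|_{L^2(A_{4R})}\lesssim e^{-11R}\|Ju\|_{L^2(A_R)}
\]
for all large $R$. As $|x|\le8R$ on $A_{4R}$, the proposition follows.
\end{proof}

\subsection{A criterion for vanishing}

For $\tau\ge1$ put $W_\tau(y):=\tau^{-2}W(y/\tau)$. Since $d/q_0\le2$, we have $\|W_\tau\|_Y^q\le\sum_Q\|W\|_{L^{q_0}(Q/\tau)}^q$. Group the small cubes $Q/\tau$ according to the unit cubes they meet. Since $q>q_0$, and since $\sup_Q\|W\|_{L^{q_0}(Q/\tau)}\to0$ for $W\in Y$, we obtain
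\begin{equation}\label{eq:scale}
\|W_\tau\|_Y\lesssim\|W\|_Y,\qquad\lim_{\tau\to\infty}\|W_\tau\|_Y=0,\qquad W\in Y.
\end{equation}

\begin{lemma}\label{lem:criterion}
Given $(\Phi,\kappa_0)$ as in~\eqref{eq:pairs} and $C_0\ge1$, there are $\varepsilon_1,m_0>0$ with the following property. Let $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, and let $|\lambda|$, $\mu$, $\mu^{-1}$, $(\lambda+2\mu)^{-1}$ and $b$ be at most $C_0$ on $\supp\chi$. Suppose that $R>0$ and $m\ge m_0$ satisfy
\[
\Sigma:=\supp\chi\cap\supp u\subset\{R/8\le|x|\le512R\},\qquad\tau:=m/R\ge\max\{1,\kappa_\pp/\kappa_0,\kappa_\sh/\kappa_0\},
\]
and that
\begin{gather}
R\|b\|_{L^\infty(\Sigma)}+\|(\one_\Sigma V_1)_\tau\|_Y\le\varepsilon_1,\label{eq:crit1}\\
\big\|e^{m\Phi(|x|/R)}(|\nabla\chi|+|\nabla^2\chi|)Ju\big\|\le e^{-m/5}\big\|e^{m\Phi(|x|/R)}J(\chi u)\big\|.\label{eq:crit2}
\end{gather}
Then $\chi u=0$. The same holds with any point in place of the origin.
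\end{lemma}
\begin{proof}
Constants may depend on $C_0$. Put $\Lambda:=(\lambda+2\mu)/\mu$ and $\Lambda_0:=(\lambda_0+2\mu_0)/\mu_0$, so that $\kappa_\sh^2=\Lambda_0\kappa_\pp^2$. The equation holds in $H^{-1}_{\rm loc}$ and may be multiplied by the locally Lipschitz function $1/\mu$. This gives
\begin{gather*}
\Delta u+\nabla((\Lambda-1)\dv u)+\kappa_\sh^2u=F,\\
F:=\mu^{-1}Vu+z(\mu_0^{-1}-\mu^{-1})u-\mu^{-1}(\nabla u+\nabla u^t)\nabla\mu-\lambda\mu^{-2}(\dv u)\nabla\mu.
\end{gather*}
Set $u':=\chi u$ and $E:=(|\nabla\chi|+|\nabla^2\chi|)|Ju|$. Then
\begin{equation}\label{eq:uprime}
\Delta u'+\nabla((\Lambda-1)\chi\dv u)+\kappa_\sh^2u'=F':=\chi F+[\Delta,\chi]u+(\Lambda-1)(\dv u)\nabla\chi,
\end{equation}
and $|F'-\mu^{-1}V_1u'|\lesssim b|Ju'|+E$. Let $v$ have the components
\[
v_{ij}:=\partial_ju_i'-\partial_iu_j',\qquad v_0:=\dv u'+(\Lambda-1)\chi\dv u=\Lambda\dv u'-(\Lambda-1)u\cdot\nabla\chi.
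\]
The curl and the divergence of~\eqref{eq:uprime} are
\[
(\Delta+\kappa_\sh^2)v_{ij}=\partial_jF_i'-\partial_iF_j',\qquad(\Delta+\kappa_\pp^2)v_0=\dv F'+\kappa_\pp^2(v_0-\Lambda_0\dv u').
\]
Also $\Delta u_i'=\partial_i\dv u'+\sum_j\partial_jv_{ij}$. Hence $(u',v)$ solves a system of the form~\eqref{eq:system}, with $\kappa\in\{\kappa_\pp,\kappa_\sh\}$, with all terms supported in $\Sigma$, and with
\[
|G|\lesssim|v|+E,\qquad|f|\lesssim|V_1||u'|,\qquad|g|\lesssim b|Ju'|+E.
\]

Now put $\tilde u(y):=u'(y/\tau)$, $\tilde v(y):=\tau^{-1}v(y/\tau)$ and $\tilde E(y):=\tau^{-1}E(y/\tau)$. These functions are supported in $\K$, and $\tau^{-1}|Ju'|(y/\tau)\le|J\tilde u|(y)$. The pair $(\tilde u,\tilde v)$ solves~\eqref{eq:system} with wave numbers $\kappa_\bullet/\tau\le\kappa_0$. Since $\tau^{-1}=R\ell^{-2}$, by~\eqref{eq:crit1} the new right-hand sides satisfy
\[
|\tilde G|\lesssim|\tilde v|+\tilde E,\qquad|\tilde f|\lesssim|(\one_\Sigma V_1)_\tau||\tilde u|,\qquad|\tilde g|\lesssim\varepsilon_1\ell^{-2}|J\tilde u|+\tilde E.
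\]
For $|k|\le c\le2^{-14}$ we have $|k\cdot y|\le m/32$ on $\K$. Thus~\eqref{eq:crit2} implies
$\|e^{\phi_k}\tilde E\|\le e^{-m/5+m/16}\|e^{\phi_k}J\tilde u\|$.
For small $\varepsilon_1$ and large $m_0$, Proposition~\ref{prop:system} applies and gives $\tilde u=0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: $u$ vanishes near infinity.} Suppose not. With $R_0$ from Proposition~\ref{prop:decay}, let $U:=\one_{\{|x|>R_0\}}|Ju|$, and normalize $u$ so that $\|U\|=1$. The function
\[
\Theta(\sigma):=\log\|e^{\sigma\sqrt{|x|}}U\|,\qquad\sigma\ge0,
\]
is convex, and $\Theta(0)=0$. Since $U$ has unbounded support, $\Theta(\sigma)/\sigma\to\infty$. Since $\sigma\sqrt r\le r+\sigma^2/4$, Proposition~\ref{prop:decay} gives $\Theta(\sigma)\le\sigma^2/4+O(1)$. Consequently there are arbitrarily large $\sigma$ with $\Theta(4\sigma)\le32\,\Theta(\sigma)$. For these $\sigma$ put
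\[
m:=\Theta(\sigma),\qquad R:=(m/\sigma)^2.
\]
Then $m,R\to\infty$, and $\tau=m/R=\sigma^2/m\ge1$ for large $\sigma$.

Take $\Phi(r)=2\sqrt r$ and $\kappa_0=\max\{\kappa_\pp,\kappa_\sh\}$, so that $m\Phi(|x|/R)=2\sigma\sqrt{|x|}$. By convexity $\|e^{2\sigma\sqrt{|x|}}U\|\ge e^{2m}$. On the other hand,
\[
\|e^{2\sigma\sqrt{|x|}}U\|_{L^2(|x|\le R/4)}\le e^m,\qquad\|e^{2\sigma\sqrt{|x|}}U\|_{L^2(|x|\ge256R)}\le e^{\Theta(4\sigma)-32m}\le1.
\]
Let $\chi=\chi_0(\cdot/R)$, where $\chi_0$ equals one on $\{1/4\le|x|\le256\}$ and is supported in $\{1/8\le|x|\le512\}$. For large $\sigma$ the last three inequalities imply both~\eqref{eq:crit2} and $\chi u\ne0$. Moreover, for large $R$ we can take $C_0$ depending only on $\lambda_0,\mu_0$. By~\eqref{eq:hyp} and~\eqref{eq:scale} the left-hand side of~\eqref{eq:crit1} is at most $C\delta$. If $C\delta\le\varepsilon_1$, Lemma~\ref{lem:criterion} gives $\chi u=0$, a contradiction. This completes the choice of $\delta$.

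\emph{Step 2: $u$ vanishes in $\Omega$.} Suppose not. Since $\Omega$ is connected, by Step~1 the set $\supp u$ has a boundary point $x_\ast\in\Omega$. Fix a closed ball $B\subset\Omega$ centered at $x_\ast$ and a constant $C_0$ valid on $B$. Let $\varepsilon_1$ correspond to $C_0$ and to the second pair in~\eqref{eq:pairs}.

Choose $x_0\in\Omega\setminus\supp u$ so close to $x_\ast$ that $R:=\dist(x_0,\supp u)>0$ satisfies $B(x_0,3R)\subset B$ and $RC_0\le\varepsilon_1/2$. Take $x_0$ as the origin. Let $\chi$ be supported in $B(0,3R)$ and equal to one on $B(0,2R)$, and let $m\to\infty$ with $R$ fixed. Then $\tau\to\infty$, so~\eqref{eq:crit1} holds eventually by~\eqref{eq:scale}. The left-hand side of~\eqref{eq:crit2} is $O(e^{m/2})$, while
\[
\|e^{mR/|x|}J(\chi u)\|\ge e^{3m/4}\|u\|_{L^2(B(0,4R/3))},
\]
and the last norm is positive. Hence~\eqref{eq:crit2} also holds eventually. Lemma~\ref{lem:criterion} gives $u=0$ in $B(0,2R)$, contradicting the definition of $R$.
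\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bounded compactly supported functions are dense in $Y$, so $V\colon H^1\to H^{-1}$ is compact. Thus $-\Delta^\ast+V$ is m-sectorial with form domain $H^1$, its adjoint is $-\Delta^\ast+\overline V^{\,t}$, and by Weyl's theorem its spectrum contains $[0,\infty)$. Since $\|\one_{A_R}V\|_Y\to0$, Theorem~\ref{thm:general} applies for every $z>0$ to both the operator and its adjoint. Hence no $z>0$ lies in the point spectrum or in the residual spectrum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We adapt the scalar examples of~\cite{IJ,FS} to shear waves. It suffices to find $0\ne u\in H^1$ with $\dv u=0$ and $(\Delta+1)u=Wu$, where $W$ has the stated properties. Indeed, $u(\kappa_\sh\,\cdot)$ is then an eigenfunction for the potential $zW(\kappa_\sh\,\cdot)$. Put
\[
s(x_1):=\Big(n^2+\Big(\int_0^{x_1}\sin^4t\,dt\Big)^2\Big)^{1/2},\qquad\varrho:=s(x_1)+|x'|^2,\qquad w:=\varrho^{-d}.
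\]
Then $\varrho\simeq n+|x_1|+|x'|^2$, and $|s^{(j)}|\lesssim\sin^2x_1$ for $j=1,2,3$. Hence each derivative of $w$ of order at most three which involves $\partial_1$ is $O(\varrho^{-1}w\sin^2x_1)$. With $r=|x'|$ we also have $r^{-1}|\partial_rw|+|\nabla_{x'}^2w|\lesssim\varrho^{-1}w$.

If $d\ge3$, take $u:=w\sin x_1\,(0,-x_3,x_2,0,\dots,0)$. This field is divergence-free and belongs to $H^1$. It satisfies $(\Delta+1)u=Wu$ with the smooth real function
\[
W=w^{-1}\big(\Delta w+2\cot x_1\,\partial_1w+2r^{-1}\partial_rw\big)=O(\varrho^{-1}).
\]

If $d=2$, take $u:=(-\partial_2,\partial_1)(w\cos x_1)\in H^1$. For large $n$ we have $|u|\gtrsim w|\sin x_1|+|\partial_2w\cos x_1|$. Moreover
\[
(\Delta+1)(w\cos x_1)=\Delta w\cos x_1-2\partial_1w\sin x_1,\qquad|\partial_2^3w|\lesssim|x_2|\varrho^{-4}\lesssim\varrho^{-1}|\partial_2w|.
\]
So the real field $F:=(\Delta+1)u$ obeys $|F|\lesssim\varrho^{-1}|u|$. The real symmetric matrix
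\[
W:=\frac{F\otimes u+u\otimes F}{|u|^2}-\frac{(F\cdot u)\,u\otimes u}{|u|^4},
\]
defined almost everywhere, satisfies $Wu=F$ and $|W|\lesssim\varrho^{-1}$.

Finally, $\int\varrho^{-t}\,dx\lesssim n^{(d+1)/2-t}$ for $t>(d+1)/2$, which gives the last assertion. \qed

\section{Spectral stability for large hermitian potentials}\label{sec:ac}

We prove Theorem~\ref{thm:ac} by the Agmon--Kato--Kuroda scheme, in the form given to it in~\cite{IS}. Fix a compact interval $I\subset(0,\infty)$ and let $I_+:=I+i[0,1]$. The lower half-plane is treated by taking adjoints.

\subsection{The Birman--Schwinger operator}

Let $c_\pp:=\lambda_0+2\mu_0$ and $c_\sh:=\mu_0$. Choose a real $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to one near the sets $\{c_\bullet|\xi|^2\in I\}$. The operators $\Pi_\bullet:=\varphi(-i\nabla)\Delta^{-1}T_\bullet$ are symmetric convolutions with Schwartz kernels. They map $X$ to $L^p$ and $L^{p'}$ to $X'$, and they preserve $B^\ast$ and $B_0^\ast$. We have
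\begin{equation}\label{eq:R0}
R_0(\zeta):=(-\Delta^\ast-\zeta)^{-1}=\sum_\bullet\Pi_\bullet(-c_\bullet\Delta-\zeta)^{-1}\Pi_\bullet+(1-\varphi^2(-i\nabla))R_0(\zeta).
\end{equation}
The last term extends continuously to $I_+$ as a map from $H^{-1}$ to $H^1$, and is symmetric for $\zeta\in I$. By Lemma~\ref{lem:IS}(i), $R_0(\zeta)\colon X\to X'\cap B^\ast$ is uniformly bounded. By density it has weak boundary values $R_0(z+i0)$ on $I$.

Write $V=V_{1/2}|V|^{1/2}$, where $|V|$ is the matrix norm and $|V_{1/2}|=|V|^{1/2}$. Both factors belong to $\ell^{2q}L^{2q_0}$, and so map $L^2$ to $X$ and $X'$ to $L^2$. The operator
\[
K_\zeta:=|V|^{1/2}R_0(\zeta)V_{1/2}
\]
is compact and norm continuous on $I_+$. Indeed, for bounded compactly supported factors this follows from~\eqref{eq:R0} and the classical limiting absorption principle for $-\Delta$. The general case follows by approximating the factors in $\ell^{2q}L^{2q_0}$.

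\begin{lemma}\label{lem:invert}
The operator $1+K_\zeta$ is invertible for every $\zeta\in I_+$.
\end{lemma}
\begin{proof}
By compactness it suffices to prove injectivity. Let $g+K_\zeta g=0$, and put $f:=V_{1/2}g\in X$ and $u:=R_0(\zeta)f\in X'$. Then $g=-|V|^{1/2}u$, $f=-Vu$ and $(-\Delta^\ast+V)u=\zeta u$. If $\zeta\notin\R$, then $u\in H^1$, and $u=0$ by self-adjointness.

Let $\zeta=z\in I$ and $f_\bullet:=\Pi_\bullet f\in L^p$. Since $V$ is hermitian, $\int\bar f\cdot u$ is real. By~\eqref{eq:R0}, its imaginary part is a combination with positive coefficients of the two numbers $\|\widehat f_\bullet\|_{L^2(|\xi|=\kappa_\bullet)}^2$. These are well defined by the Stein--Tomas theorem, and both must vanish.

For a Schwartz function $h$, the far field asymptotics give
\[
\limsup_{R\to\infty}R^{-1/2}\|(-\Delta-\kappa^2-i0)^{-1}h\|_{L^2(A_R)}\le C_\kappa\|\widehat h\|_{L^2(|\xi|=\kappa)}.
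\]
This extends to $h\in L^p$, since both sides are continuous seminorms there. Hence $u\in L^{p'}\cap B_0^\ast$ by~\eqref{eq:R0}. Split $u$ by Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:IS}(ii) to $\partial^\alpha\psi_\bullet\ast u$ for $|\alpha|\le1$. The functions $\log\omega_t$ are uniformly Lipschitz, so the argument which gave~\eqref{eq:KTLame} now gives
\[
\|\omega_tu\|_{X'}\lesssim\|\omega_tVu\|_X\le\|\one_{\{|x|>R\}}V\|_Y\|\omega_tu\|_{X'}+(1+R^2)\|Vu\|_X.
\]
Each $\omega_t$ is bounded, so for large $R$ the first term on the right can be absorbed. Letting $t\to0$ we find $(1+|x|^2)u\in L^{p'}$, and hence $u\in L^2$ by H\"older's inequality. Also $u\in H^1_{\rm loc}$, because $f\in H^{-1}$. Theorem~\ref{thm:general} gives $u=0$, and therefore $g=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ac}}

By Lemma~\ref{lem:invert} and continuity, $(1+K_\zeta)^{-1}$ is uniformly bounded on $I_+$. The identity
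\[
(H-\zeta)^{-1}=R_0(\zeta)-R_0(\zeta)V_{1/2}(1+K_\zeta)^{-1}|V|^{1/2}R_0(\zeta)
\]
shows that $(H-\zeta)^{-1}\colon X\to X'$ is uniformly bounded for non-real $\zeta\in I_+$. This implies~\eqref{eq:LAP}, and by~\cite[Theorem~XIII.20]{RS} the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous.

It also follows that $|V|^{1/2}$ and $V_{1/2}$ are Kato smooth on $I$ with respect to both $H$ and $-\Delta^\ast$. By~\cite[Theorems~XIII.30 and~XIII.31]{RS}, the local wave operators exist and map the spectral subspace of $-\Delta^\ast$ for $I$ unitarily onto that of $H$. Exhausting $(0,\infty)$ by compact intervals completes the proof. \qed

\end{document}
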